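\documentclass[11pt]{article}
\usepackage{amsthm,amssymb,amsmath}
\usepackage{tikz}

\title{Crossing-critical graphs with large maximum degree:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}

\newcommand{\crn}{\operatorname{cr}}

\begin{document}

\maketitle

\begin{abstract}
Dvo\v{r}\'ak and Mohar proved that for each $k\ge 171$ the maximum degree of
$k$-crossing-critical graphs is unbounded. We give a short proof of their
theorem, in which the crossing number is estimated by comparing the orders of
the ends of eight disjoint paths. The proof works for all $k\ge 13$, which is
known to be the best possible range.
\end{abstract}

Let $\crn(G)$ denote the crossing number of a graph $G$. The graphs that are
minimal under taking subgraphs subject to $\crn(G)\ge k$ are called
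\emph{$k$-crossing-critical}. Hlin\v{e}n\'y \cite{Hl} showed that their
path-width is bounded by a function of $k$. Richter and Salazar conjectured
the same for their bandwidth (see \cite{DM}), which would have implied the
following.

\begin{conjecture}[Richter \cite{Bled}]
\label{conj}
For each fixed $k$, the $k$-crossing-critical graphs have bounded maximum
degree.
\end{conjecture}

Dvo\v{r}\'ak and Mohar \cite{DM} refuted both conjectures for all $k\ge171$.
They find $170$ crossings by counting, and obtain the last one by analysing the
drawings in which this count is tight. Bokal, Dvo\v{r}\'ak, Hlin\v{e}n\'y,
Lea\~nos, Mohar and Wiedera \cite{BDHLMW} later showed that
Conjecture~\ref{conj} is true for $k\le12$ and false for $k\ge13$. Their
counterexamples are verified by induction, with a base case checked by computer.
Hlin\v{e}n\'y and Korbela \cite{HK} replaced the computation by a series of
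redrawing arguments and a table of twenty cases.

This note gives a short, self-contained proof that the conjecture fails for
every $k\ge13$. The general plan is that of \cite{DM}. From there we take
uncrossable cycles through a common vertex, the observation that they bound
faces, a matching between the first and the last cycle, the passage to a
critical subgraph, and the use of $K_5$ to increase $k$. Consecutive cycles are
linked as in the chain of wedges of \cite{BDHLMW}, with different edge
multiplicities; six edges running between the two ends also appear there.

Two changes make the proof short. First, we do not need any particular edge at
the common vertex to be critical, so all these edges can be made uncrossable.
Second, we add a chord inside each intermediate cycle. This costs no crossings
and separates two touching paths, after which all thirteen crossings come from
a single count.

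\medskip

We draw graphs on the sphere, which does not affect crossing numbers. As usual,
edges are polygonal arcs that avoid all vertices but their ends, and only two
edges pass through any crossing.

Fix $d\ge1$. The graph $G$ consists of $d+1$ cycles
\begin{align*}
C_0&=v\,a_1\,p_0\,x_1x_2\ldots x_6,\\
C_i&=v\,b_i\,p_i\,a_{i+1}\qquad(0<i<d),\\
C_d&=v\,b_d\,p_d\,y_6y_5\ldots y_1,
\end{align*}
any two of which share only the vertex $v$, together with the edges
\[
p_{i-1}p_i\ \text{ and }\ a_ib_i\quad(1\le i\le d),\qquad
e_s=x_sy_s\quad(1\le s\le6).
\]
The edges of $C_0,\ldots,C_d$ are called \emph{thick}. A drawing of $G$, or of
a subgraph of $G$, is \emph{admissible} if no thick edge is crossed.
Figure~\ref{fig} shows $G$ with one edge removed.

\begin{lemma}
\label{lower}
Every admissible drawing of $G$ has at least $13$ crossings.
\end{lemma}

\begin{proof}
The edges that are not thick link the paths $C_0-v,\ldots,C_d-v$ in a ring, so
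each $G-V(C_i)$ is connected. Since $C_i$ is uncrossed and has no chords, the
rest of the drawing lies on one side of it. Thus $C_i$ bounds a face $F_i$.

For $0<i<d$, draw a new edge $b_ia_{i+1}$ inside $F_i$. This creates no
crossings, and now
\[
P=p_0p_1\ldots p_d,\qquad Q=a_1b_1a_2b_2\ldots a_db_d,\qquad e_1,\ldots,e_6
\]
are eight vertex-disjoint paths from $C_0-v$ to $C_d-v$.

The closures of $F_0$ and $F_d$ meet only in $v$, so together with a small disk
around $v$ they form a closed disk. The eight paths have their ends on its
boundary and otherwise lie outside it. By the Jordan curve theorem, two of them
cross whenever their ends alternate along this boundary. If we follow the
boundary along $C_0-v$ from $a_1$ to $x_6$, we next traverse $C_d-v$ in one of
its two directions. The cyclic order of the ends is therefore
\[
Q\,P\,e_1\ldots e_6\ \ Q\,P\,e_6\ldots e_1
\qquad\text{or}\qquad
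Q\,P\,e_1\ldots e_6\ \ e_1\ldots e_6\,P\,Q .
\]
In the first order, $P$ and $Q$ cross each other and both cross every $e_s$,
which gives $1+2\cdot6=13$ crossings. In the second, the edges $e_s$ cross
pairwise, which gives $\binom62=15$.
\end{proof}

\begin{figure}[t]
\centering
\begin{tikzpicture}[x=0.9cm,y=0.45cm,font=\footnotesize,>=stealth,
  tk/.style={line width=1.7pt},
  vx/.style={circle,fill,inner sep=1.5pt}]
\draw (0,0)--(12,0);
\foreach \n/\e in {1/1,2/1,3/-1,4/-1}{
  \draw[tk] ({3*\n-3},0)--({3*\n-2},\e);
  \draw[tk] ({3*\n-1},\e)--({3*\n},0);
  \draw ({3*\n-2},\e)--({3*\n-1},\e);
  \node[vx] at ({3*\n-2},\e) {};
  \node[vx] at ({3*\n-1},\e) {};
}
\foreach \n in {0,3,6,9,12}{\node[vx] at (\n,0) {};}
\foreach \n in {1,2,4}{\draw[tk,->] (\n,1)--(\n,8.5);}
\foreach \n in {7,8,10,11}{\draw[tk,->] (\n,-1)--(\n,-7.5);}
\draw[tk,->] (0,0)--(0,-7.5);
\draw[tk,->] (12,0)--(12,8.5);
\foreach \s in {1,...,6}{
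  \draw (0,{-\s})--({4+\s/7},{-\s})--({4+\s/7},{8-\s})--(12,{8-\s});
  \node[vx] at (0,{-\s}) {};
  \node[left] at (0,{-\s}) {$x_{\s}$};
  \node[vx] at (12,{8-\s}) {};
  \node[right] at (12,{8-\s}) {$y_{\s}$};
}
\node[left] at (0,0) {$p_0$};
\node[below] at (3,0) {$p_1$};
\node[below left] at (6,0) {$p_2$};
\node[above] at (9,0) {$p_3$};
\node[right] at (12,0) {$p_4$};
\node[above left] at (1,1) {$a_1$};
\node[above right] at (2,1) {$b_1$};
\node[above left] at (4,1) {$a_2$};
\node[right] at (5,1.35) {$b_2$};
\node[below left] at (7,-1) {$a_3$};
\node[below right] at (8,-1) {$b_3$};
\node[below left] at (10,-1) {$a_4$};
\node[below right] at (11,-1) {$b_4$};
\end{tikzpicture}
\caption{An admissible drawing of $G-vb_2$ for $d=4$. All arrows lead to the
vertex $v$ at infinity.}
\label{fig}
\end{figure}

\begin{lemma}
\label{upper}
For $1\le j\le d$, the graph $G-vb_j$ has an admissible drawing with $12$
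crossings.
\end{lemma}

\begin{proof}
We give coordinates for the drawing in Figure~\ref{fig}. View the sphere as the
plane with $v$ at infinity. Let $\varepsilon_i=1$ for $i\le j$ and
$\varepsilon_i=-1$ for $i>j$, and put
\begin{gather*}
p_i=(3i,0),\qquad a_i=(3i-2,\varepsilon_i),\qquad b_i=(3i-1,\varepsilon_i),\\
x_s=(0,-s),\qquad y_s=(3d,8-s).
\end{gather*}
Draw the edges at $v$ as vertical rays pointing away from the horizontal axis,
and all other edges except $e_1,\ldots,e_6$ as straight segments. So far there
are no crossings.

Now let $t_s=3j-2+s/7$, and draw $e_s$ as the polygonal line through $x_s$,
$(t_s,-s)$, $(t_s,8-s)$ and $y_s$. These six lines are disjoint, since each runs
below and to the right of the preceding one. The ray $vb_j$ is absent, so their
horizontal parts cross nothing. Each vertical part crosses just the two edges
$p_{j-1}p_j$ and $a_jb_j$, neither of which is thick.
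\end{proof}

The theorem follows from these two lemmas.

\begin{theorem}
\label{main}
For all integers $k\ge13$ and $d\ge1$, some simple $k$-crossing-critical graph
has a vertex of degree at least $d$.
\end{theorem}

\begin{proof}
Obtain $\tilde G$ from $G$ by replacing each thick edge by $25$ internally
disjoint paths of length two. A drawing of $\tilde G$ with at most $12$
crossings would have at most $24$ crossed edges. It would thus contain an
uncrossed path for every thick edge, and hence an admissible drawing of $G$,
contrary to Lemma~\ref{lower}. So $\crn(\tilde G)\ge13$.

Let $S_j$ be the set of the $25$ edges at $v$ on the paths replacing $vb_j$.
Then $\crn(\tilde G-S_j)\le12$. Indeed, in the drawing from Lemma~\ref{upper} we
can replace each thick edge by $25$ nearby paths, and add the pendant edges left
at $b_j$, without new crossings.

Let $G'$ be the disjoint union of $\tilde G$ and $k-13$ copies of $K_5$. As
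$\crn(K_5)=1$, we have $\crn(G')\ge k$ and $\crn(G'-S_j)<k$ for all $j$. Take a
minimal subgraph $H$ of $G'$ with $\crn(H)\ge k$. Then $H$ is
$k$-crossing-critical, and it contains an edge from each of the disjoint sets
$S_1,\ldots,S_d$. Hence $v$ has degree at least $d$ in $H$.
\end{proof}

At the end of \cite{DM} it is conjectured that all but at most $k$ vertices of a
$k$-crossing-critical graph have degree bounded in terms of $k$. This was
disproved in \cite{BDHLMW}. Splitting $v$ into a path, as in the constructions
of \cite{BDHLMW,HK}, lets the argument above disprove it as well. Take $d=qr$
and replace $v$ by a thick path $v_1\ldots v_q$. Join $x_6$ to $v_1$, $y_1$ to
$v_q$, and both $a_i$ and $b_i$ to $v_{\lceil i/r\rceil}$, all by thick edges.
Lemma~\ref{lower} remains true because an uncrossed path can be contracted.
Lemma~\ref{upper} remains true because the upward rays can be attached to one
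side of the path and the downward rays to the other, both in their left-to-right
order. The proof of Theorem~\ref{main} then gives a $k$-crossing-critical graph
in which each of $v_1,\ldots,v_q$ has degree at least $r$.

Like the proof in \cite{DM}, ours does not identify the critical subgraph $H$.
For explicit $3$-connected examples, see \cite{BDHLMW,HK}.

\end{document}
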